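# Cloud parameter estimation for interacting BEC with mean-field repulsion during time-of-flight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The temperature and thermal atom number of a partially condensed Bose gas are usually read from the wings of a time-of-flight image. A recent fit function by Andersen *et al.* includes the repulsion of thermal atoms by the condensate in the trap, but it is simulated numerically and switches the repulsion off at release. Here the repulsion is kept throughout the expansion, and the thermal profile of the collisionless semi-ideal model is obtained analytically, with error bounds that are uniform in the time of flight. For every harmonic trap, the wings approach an ideal Bose distribution with fugacity $e^{\eta}>1$, where $\eta=\mu/k_BT$. The leading correction is found explicitly and leaves an error of order $\eta^3$, whereas the ballistic approximation fails at order $\eta^{5/2}$. For cigar-shaped traps with frequency ratio $\epsilon$, the whole profile is obtained at any $\eta$, up to an error of order $\epsilon\ln(1/\epsilon)$. The ballistic model itself is reduced to a single integral. For $\eta\ge1$ and long expansion, that model predicts the wrong sign for the error of an atom number inferred from the tail.

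## 1. Introduction

Absorption imaging after time-of-flight is the standard way to characterize a Bose-Einstein condensate (BEC) [1]. With careful calibration of the imaging [2], the accuracy of the extracted parameters depends increasingly on the model of the expansion. Such models are known for an ideal thermal cloud [1] and for a pure condensate [3, 4].

When both components are present, the condensate repels the thermal atoms. The semi-ideal model describes this in the trap [5]. Gerbier *et al.* observed signs of the repulsion after release and pointed out that image analysis lacked a theory of the expanding mixed cloud [6]. Classical-field [7] and kinetic [8] simulations can treat the coupled dynamics, but they do not provide an explicit fit function.

Andersen *et al.* [9] recently built a fit function by expanding the semi-ideal distribution ballistically. They used it to estimate the errors of the usual Bose-enhanced fit, and one fit with it took about ten minutes on a graphics card. They noted that no analytic expression was known and left the interactions during the expansion open. Later work by the same group uses a Bose-enhanced shape normalized to the semi-ideal atom number [10].

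This paper gives the ballistic profile analytically and then removes the ballistic approximation. Several of the underlying ideas are older. Ideal behaviour of the far wings, including a factor $e^{\mu/k_BT}$, has long been assumed [6, 11]. The acceleration of atoms leaving a condensate has been studied for the quantum depletion [12]. Self-similar radial expansion follows from the scale invariance of two-dimensional gases [4, 13]. What is added here is a derivation of the wing law with interactions, its leading correction for any trap, and a cigar profile that remains valid while the cloud expands axially.

Section 2 reviews the expansion of the pure components, and Sec. 3 derives the profiles of partially condensed clouds. Section 4 evaluates the errors of existing methods, Sec. 5 collects the resulting fit functions, and Sec. 6 concludes.

## 2. Expanding pure thermal clouds and condensates

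### 2.1 Freely expanding thermal cloud

Atoms of mass $m$ are released from a harmonic trap with frequencies $\omega_i$ and geometric mean $\bar\omega$. With $v_T=\sqrt{2k_BT/m}$, positions and momenta are scaled as $X_i=\omega_ix_i/v_T$ and $u_i=p_i/mv_T$. The energy in the trap is then $k_BT(u^2+X^2)$.

The time since release is $s$, and the image is taken at $s=t$. The apparent starting point $y_i=X_i-\omega_isu_i$ is constant in free flight. With $\theta_i=\arctan\omega_it$ and $b_i=\sqrt{1+\omega_i^2t^2}$, define at time $t$

$$
\xi_i=y_i\cos\theta_i+u_i\sin\theta_i=\frac{X_i}{b_i},\qquad \zeta_i=u_i\cos\theta_i-y_i\sin\theta_i. \tag{1}
$$

This is a rotation, so $E\equiv\xi^2+\zeta^2=u^2+y^2$. In laboratory units $\xi_i=x_i/(\sqrt2w_i)$, with the thermal widths $w_i=b_i\sqrt{k_BT/m\omega_i^2}$.

For a phase-space occupation $f$, the scaled density and column density are

$$
\rho=\pi^{-3}\int d^3\zeta\,f,\qquad \tilde\rho=\int d\xi_3\,\rho. \tag{2}
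$$

The measured column density is $\mathcal N\tilde\rho/(2w_1w_2)$, where $\mathcal N=(k_BT/\hbar\bar\omega)^3$.

An ideal gas has $f=F(E-\eta)$, with $F(x)=1/(e^x-1)$ and $\eta=\mu/k_BT$. In terms of $g_\gamma(x)=\sum_{k\ge1}x^k/k^\gamma$,

$$
\rho_{\rm id}=\pi^{-3/2}g_{3/2}\big(e^{\eta-\xi^2}\big),\qquad \tilde\rho_{\rm id}=\pi^{-1}g_2\big(e^{\eta-\xi_1^2-\xi_2^2}\big). \tag{3}
$$

The Bose-enhanced fit sets $\eta=0$ and leaves the amplitude free. For $\eta>0$, Eq. (3) is still defined in the wings.

### 2.2 Freely expanding BEC

A Thomas-Fermi condensate with coupling constant $U_0$ has the density [3, 4]

$$
\frac{U_0n_0}{k_BT}=\frac1\Lambda\Big(\eta-\sum_i\frac{X_i^2}{\lambda_i^2}\Big)_+,\qquad \ddot\lambda_i=\frac{\omega_i^2}{\lambda_i\Lambda}, \tag{4}
$$

where $\Lambda=\lambda_1\lambda_2\lambda_3$, $\lambda_i(0)=1$, $\dot\lambda_i(0)=0$ and $(x)_+=\max(x,0)$.

Until the end of Sec. 3.3, time is measured in units of $1/\bar\omega$. The letters $c$ and $C$ denote positive constants that depend only on the frequency ratios unless stated otherwise.

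The $\lambda_i$ are convex and increasing. On $0\le s\le1$ they are bounded, since $\ddot\lambda_i\le\omega_i^2$, and therefore $\dot\lambda_i(1)\ge c$. Convexity gives $\lambda_i\ge c(1+s)$ and hence $\ddot\lambda_i\le C(1+s)^{-4}$. Integration yields

$$
c(1+s)\le\lambda_i\le C(1+s),\qquad 0\le\dot\lambda_i\le \frac{Cs}{1+s}. \tag{5}
$$

## 3. Calculation of partially condensed cloud expansion

As in Ref. [9], the thermal atoms are treated semiclassically, and their own mean field and collisions are neglected. They now move in the potential $W=2U_0n_0/k_BT$ of the expanding condensate,

$$
\dot X_i=\omega_iu_i,\qquad \dot u_i=-\tfrac12\omega_i\partial_iW,\qquad \dot y_i=\tfrac12\omega_i^2s\,\partial_iW, \tag{6}
$$

where $\partial_i=\partial/\partial X_i$. The occupation is constant along trajectories and starts from

$$
f|_{s=0}=F(u^2+X^2+W-\eta)=F\big(u^2+|X^2-\eta|\big). \tag{7}
$$

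The force jumps at the condensate surface. This is harmless, because a divergence-free field of locally bounded variation and at most linear growth has a unique volume-preserving flow almost everywhere [14]. Pointwise statements below are meant in this sense.

Equations (4) and (5) imply

$$
|\nabla W|\le\frac{C\sqrt\eta}{(1+s)^4},\qquad |\partial_sW|\le\frac{C\eta s}{(1+s)^5},\qquad \int d^3X\,W=\frac{16\pi}{15}\eta^{5/2}. \tag{8}
$$

### 3.1 Ballistic expansion

The model of Ref. [9] drops $W$ for $s>0$, so that $f=\sum_{k\ge1}e^{-ku^2-k|y^2-\eta|}$. The absolute value is removed by the inverse two-sided Laplace transform

$$
e^{-k|x|}=\frac1{2\pi i}\int_{a_0-i\infty}^{a_0+i\infty}\frac{2\,da}{1-a^2}\,e^{-kax},\qquad 0<a_0<1. \tag{9}
$$

The phase-space integrals are then Gaussian and converge absolutely. With $D_i=\cos^2\theta_i+a\sin^2\theta_i$, each axis in the image plane gives

$$
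\int d\zeta_i\,e^{-k(u_i^2+ay_i^2)}=\sqrt{\frac{\pi}{kD_i}}\;e^{-ka\xi_i^2/D_i}, \tag{10}
$$

and the line of sight gives $\pi/(k\sqrt a)$.

For $\operatorname{Re}a\ge0$, one has $|D_i|\ge\cos^2\theta_i$ and $\operatorname{Re}(a/D_i)\ge0$. For each $k$, the contour can therefore be moved to $a=i\nu$, where the sum over $k$ converges absolutely. The result is

$$
\boxed{\tilde\rho_{\rm bal}=\frac1{\pi^2}\int_{-\infty}^{\infty}\frac{d\nu}{1+\nu^2}\,\frac{g_2\big(\exp[i\nu(\eta-\xi_1^2/D_1-\xi_2^2/D_2)]\big)}{\sqrt{i\nu}\,\sqrt{D_1}\,\sqrt{D_2}}} \tag{11}
$$

with $D_i=\cos^2\theta_i+i\nu\sin^2\theta_i$ and principal roots. This is exactly the profile simulated in Ref. [9], for any trap and any $t$.

In the far field, $t\to\infty$, Eq. (1) gives $u=\xi$ and $y=-\zeta$. Direct integration yields the density and the thermal atom number,

$$
\rho_{\rm bal}=\pi^{-3/2}\sum_k\frac{z(k\eta)}{k^{3/2}}e^{-k\xi^2},\qquad \frac{N_{th}}{\mathcal N}=G(\eta)\equiv\sum_k\frac{z(k\eta)}{k^3}, \tag{12}
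$$

where

$$
z(x)=\frac2{\sqrt\pi}\int_0^\infty dw\,\sqrt w\,e^{-|w-x|}=e^x-\frac4{\sqrt\pi}\int_0^xdw\,\sqrt w\,\sinh(x-w). \tag{13}
$$

Here $N_{th}$ is the semi-ideal atom number [5], which is also conserved by Eq. (6). The derivative $z'(x)=\pi^{-1/2}\int_0^\infty dw\,w^{-1/2}e^{-|w-x|}$ is positive and bounded, with $z'(0)=1$. The ballistic far-field tail thus has the amplitude $z(\eta)<e^\eta$.

### 3.2 Thermal wings in an arbitrary trap

The repulsion is now retained. By Eq. (6),

$$
\frac{d}{ds}(u^2+y^2+W)=Q\equiv\partial_sW+s\sum_i\omega_i^2y_i\partial_iW .
$$

Comparison with Eq. (7) gives, exactly, for any point outside the condensate at time $t$,

$$
f=F(E-\eta+\Delta),\qquad \Delta=-\int_0^tds\,Q, \tag{14}
$$

where the integral follows the trajectory. The aim is to show that $\Delta$ is small in the wings.

Let $B_s$ be the ball $|X|\le C\sqrt\eta\,(1+s)$, chosen so that the condensate lies within half its radius. Assume $|\xi|\ge K\sqrt\eta$, with a sufficiently large constant $K$. In the estimates, $u$ and $y$ denote the values at time $t$, and $X_i^0(s)=y_i+\omega_isu_i$ is the straight line traced back from the image point.

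Suppose that $X^0(s)\in B_s$ for some $s\in[0,t]$. The line must reach $|X(t)|\ge c|\xi|(1+t)$, so

$$
|u|(t-s)\ge c|\xi|(1+t),\qquad\text{and thus}\qquad |u|\ge c|\xi|. \tag{15}
$$

Moreover, $\zeta_i=u_i(\cos\theta_i+\omega_is\sin\theta_i)-X_i^0(s)\sin\theta_i$. The bracket equals $(1+\omega_i^2st)/b_i$, which is at least $\omega_is$ for $s\le t$. Hence $s|u|\le C[|\zeta|+\sqrt\eta(1+s)]$. Since $|u|\ge cK\sqrt\eta$, the term $\sqrt\eta\,s$ can be absorbed on the left. Together with $|y|\le|X^0(s)|+Cs|u|$, this gives

$$
s|u|+|y|\le C(|\zeta|+\sqrt\eta). \tag{16}
$$

If the line misses the condensate, it is the true trajectory and $\Delta=0$. Otherwise, the two coincide after the last contact, at time $s_1$. By Eq. (8), the velocity changes by at most $C\sqrt\eta$ during the whole flight. For large $K$, the atom therefore advances along a fixed direction at a speed of at least $c|u|$. All contacts of the trajectory and of the line then lie in the interval

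$$
J=[\max(0,s_1-d),\,s_1],\qquad d=\frac{C\sqrt\eta\,(1+s_1)}{|u|}\le\frac{1+s_1}{2}.
$$

Integrating Eq. (6) backwards over $J$ bounds the deviations from the line,

$$
|\delta u|\le\frac{C\eta}{|u|(1+s_1)^3},\qquad |\delta y|\le\frac{C\eta}{|u|},\qquad |\delta X|\le\frac{C\eta^{3/2}}{u^2}. \tag{17}
$$

On $J$, Eqs. (8), (16) and (17) give $|Q|\le Cs_1\sqrt\eta\,(|\zeta|+\sqrt\eta)(1+s_1)^{-4}$. Multiplying by $d$ gives $|\Delta|\le C\eta s_1(|\zeta|+\sqrt\eta)/|u|$. Equations (15) and (16) then yield

$$
|\Delta|\le\kappa(\zeta^2+\eta),\qquad \kappa=\frac{C_0\eta}{\xi^2}. \tag{18}
$$

The constant $C_0$ depends only on the frequency ratios. It is taken larger than $K^2$ and $1$, so that $\kappa\le1/2$ implies the assumption on $\xi$. Since $F$ is decreasing, inserting Eq. (18) in Eq. (14) and integrating over $\zeta$ gives

$$
\boxed{\frac{g_{3/2}\big(e^{(1-\kappa)\eta-\xi^2}\big)}{(1+\kappa)^{3/2}}\le\pi^{3/2}\rho\le\frac{g_{3/2}\big(e^{(1+\kappa)\eta-\xi^2}\big)}{(1-\kappa)^{3/2}}} \tag{19}
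$$

for all $\eta$ and $t$, whenever $\kappa\le1/2$. The same bounds hold for $\pi\tilde\rho$, with $g_2$ in place of $g_{3/2}$ and with $\xi^2$ replaced by $\xi_1^2+\xi_2^2$, also in $\kappa$.

The true tail amplitude is therefore $e^\eta$ in every trap. A fast atom leaves the condensate before it has expanded and recovers its mean-field energy, which the ballistic model discards. By Eq. (13), the ballistic far-field tail is only $76\%$ of the true one at $\eta=1$, and $41\%$ at $\eta=2$.

### 3.3 Leading correction to the wings

The correction to $\rho_{\rm id}$ can be evaluated in two complementary limits.

**Far wings at any $\eta$.** Let $|\xi|\to\infty$ along a fixed direction, with $|\xi|/t\to0$, so that $y\to-\zeta$. Put $v_i=\omega_i\xi_i$, $n=v/|v|$ and $l=|v|s$. By Eq. (16), contacts occur at bounded $l$, and hence at $s\to0$. By Eq. (17), the trajectory tends to $y+ln$. Since $\partial_sW=-\sum_i(\dot\lambda_i/\lambda_i)\partial_i(X_iW)$ and $\dot\lambda_i/(s\lambda_i)\to\omega_i^2$,

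$$
v^2\Delta\to\int_0^\infty dl\,l\sum_i\omega_i^2\big[W_0+l\,n_i\partial_iW_0\big](y+ln), \tag{20}
$$

where $W_0=2(\eta-X^2)_+$. Equation (18) justifies dominated convergence, so to leading order $\rho/\rho_{\rm id}-1$ is the average of $-\Delta$ with weight $\pi^{-3/2}e^{-y^2}$.

Let $M$ be this average of $\int dl\,l\,W_0$. The average of $\int dl\,l^2\nabla W_0$ is parallel to $n$ by symmetry, and partial integration in $l$ shows that it equals $-2Mn$. Furthermore,

$$
M=\pi^{-3/2}\int d^3X\,W_0\int_0^\infty dl\,l\,e^{-(X-ln)^2}
$$

is independent of $n$. Averaging over $n$ turns the inner integral into the Coulomb potential of a Gaussian, $\sqrt\pi\operatorname{erf}(|X|)/(4|X|)$. It follows that

$$
\frac{\rho}{\rho_{\rm id}}=1-M(\eta)S(\xi)+o(\xi^{-2}), \tag{21}
$$

with

$$
M(\eta)=2\int_0^{\sqrt\eta}dr\,r(\eta-r^2)\operatorname{erf}r,\qquad S(\xi)=\frac{\sum_i\omega_i^2}{\sum_i\omega_i^2\xi_i^2}-\frac{2\sum_i\omega_i^4\xi_i^2}{\big(\sum_i\omega_i^2\xi_i^2\big)^2}. \tag{22}
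$$

**Small $\eta$ at any $t$.** Now fix $\xi_0>0$, take $|\xi|\ge\xi_0$, and let $\eta\to0$. Constants may depend on $\xi_0$, and $\Pi$ denotes any factor bounded by a constant times a power of $1+E$. By Eq. (18), all arguments of $F$ exceed $0.9E$, so its derivatives are $O(e^{-0.9E})$.

At fixed $\xi$, the map $X^0(s)\mapsto\zeta$ has the Jacobian $\gamma_1\gamma_2\gamma_3$, where $\gamma_i=b_i/[\omega_i(t-s)]$. If $X^0(s)\in B_s$, then $\gamma_i\le\Pi$ by Eq. (15), and $\Pi e^{-0.9E}\le Ce^{-\xi^2/2-cs^2}$ by Eq. (16). Any function $h(X,s)\ge0$ supported in $B_s$ therefore satisfies

$$
\int d^3\zeta\,\Pi e^{-0.9E}\int_0^tds\,h(X^0(s),s)\le Ce^{-\xi^2/2}\int_0^tds\,e^{-cs^2}\int d^3X\,h. \tag{23}
$$

A line that meets the condensate stays in $B_s$ for a time of at least $c\sqrt\eta/|u|$, and $B_s$ has the volume $C\eta^{3/2}(1+s)^3$. Taking $h$ as the indicator of $B_s$ shows that the integral of $\Pi e^{-0.9E}$ over all such lines is $O(\eta e^{-\xi^2/2})$. Each of the following three steps then causes an error $O(\eta^3e^{-\xi^2/2})$.

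1. Equation (14) is linearized in $\Delta$. The remainder is controlled by $\Delta^2\le\Pi\eta^2$ on the lines just counted.

2. The integrand $Q$ is evaluated on the line instead of the trajectory. Where both lie inside the condensate, $|\nabla_XQ|\le\Pi$ and $|\nabla_yQ|\le\Pi\sqrt\eta$. By Eq. (17), $Q$ changes by $\Pi\eta^{3/2}$ during a time $\Pi\sqrt\eta$, so $\Delta$ changes by $\Pi\eta^2$. Where only one lies inside, $|Q|\le\Pi\sqrt\eta$ and the line is within $C\eta^{3/2}$ of the surface. This layer has the volume $C\eta^{5/2}(1+s)^2$, and Eq. (23) applies to its indicator. What remains of $\rho-\rho_{\rm id}$ is

$$
-\pi^{-3}\int_0^tds\,\gamma_1\gamma_2\gamma_3\int d^3X\,F'(E-\eta)\Big[\partial_sW+s\sum_i\omega_i^2y_i\partial_iW\Big], \tag{24}
$$

with $y_i=(tX_i-sb_i\xi_i)/(t-s)$ and $u_i=(b_i\xi_i-X_i)/[\omega_i(t-s)]$.

3. The second term of Eq. (24) is integrated by parts, and the factors multiplying $W$ and $\partial_sW$ are evaluated at $X=0$ and $\eta=0$. By Eq. (15), these factors vary by at most $\Pi\sqrt\eta\,e^{-0.9E}$ across the condensate, while $W$ and $|\partial_sW|$ have integrals $O(\eta^{5/2})$.

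The term with $\partial_sW$ now vanishes, because $\int d^3X\,W$ is constant. With $E_s=\sum_i(1+\omega_i^2s^2)\gamma_i^2\xi_i^2$, the other term gives, uniformly in $t$,

$$
\boxed{\begin{aligned}\rho&=\rho_{\rm id}+\rho_1+O\big(\eta^3e^{-\xi^2/2}\big),\\ \rho_1&=\frac{16\eta^{5/2}}{15\pi^2}\int_0^tds\,\frac{s\,\gamma_1\gamma_2\gamma_3}{t-s}\sum_i\omega_i^2\Big[tF'(E_s)+2s(1+\omega_i^2st)\gamma_i^2\xi_i^2F''(E_s)\Big].\end{aligned}} \tag{25}
$$

The remainder is integrable along $\xi_3$, so the column density has the same accuracy for $\xi_1^2+\xi_2^2\ge\xi_0^2$. The scaling parameters $\lambda_i$ have dropped out.

For $t\to\infty$, one has $\gamma_i\to1$ and $E_s\to\xi^2+s^2v^2$, with the integrand dominated by $Ce^{-cs^2}$. The two integrals become

$$
\int_0^\infty ds\,sF'(E_s)=-\frac{F(\xi^2)}{2v^2},\qquad \int_0^\infty ds\,2s^3F''(E_s)=\frac{F(\xi^2)}{v^4},
$$

which again produce the factor $S$. Since $M=8\eta^{5/2}/(15\sqrt\pi)+O(\eta^{7/2})$, the two limits agree where they overlap. Both are contained in the far-field formula

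$$
\boxed{\rho\simeq\pi^{-3/2}\Big[g_{3/2}\big(e^{\eta-\xi^2}\big)-\frac{M(\eta)\,S(\xi)}{e^{\xi^2-\eta}-1}\Big].} \tag{26}
$$

Its error is $O(\eta^3)$ for small $\eta$, and its relative error is $o(\xi^{-2})$ for large $\xi$ at any $\eta$.

### 3.4 Full profile in a cigar-shaped trap

In an elongated trap, the centre of the cloud can be treated as well. Let the long axis be $z=x_2$, with $\epsilon=\omega_z/\omega_\perp\le1/2$. In this subsection, constants depend only on $\eta$, dots denote derivatives with respect to $\tau=\omega_\perp t$, and $b=\sqrt{1+\tau^2}$.

Equation (4) reads $\ddot\lambda_\perp=1/(\lambda_\perp^3\lambda_z)$ and $\ddot\lambda_z=\epsilon^2/(\lambda_\perp^2\lambda_z^2)$. Both parameters are at most $3/2$ for $\tau\le1$, so the argument of Sec. 2.2 gives $\lambda_\perp\ge cb$ and $\lambda_z\ge c(1+\epsilon^2\tau)$. Integrating $\ddot\lambda_z\le C\epsilon^2/b^2$ bounds $\lambda_z$ from above.

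The ratio $\ell=\lambda_\perp/b\ge c$ obeys $d^2\ell/d\theta^2+\ell=1/(\ell^3\lambda_z)$ on the bounded interval $0\le\theta=\arctan\tau<\pi/2$. Its solution for $\lambda_z=1$ is $\ell=1$, and Gronwall's inequality controls the difference. Thus

$$
0\le\lambda_z-1\le C\epsilon^2\tau,\qquad |\ell-1|\le C\epsilon^2\tau. \tag{27}
$$

Introduce the three-dimensional vectors $q=(\xi_\perp,y_z)$ and $P=(\zeta_\perp,u_z)$, which are phase-space coordinates with unit Jacobian, and define

$$
I=P^2+|q^2-\eta|. \tag{28}
$$

At release $f=F(I)$, and it remains to show that $I$ is nearly conserved. Let $\chi$ be the indicator of the condensate and $\chi_0$ that of $q^2<\eta$. Equation (6) becomes

$$
\dot\xi_\perp=\frac{\zeta_\perp}{b^2},\qquad \dot\zeta_\perp=\Big(\frac{2\chi}{\ell^4\lambda_z}-1\Big)\frac{\xi_\perp}{b^2},\qquad \dot u_z=\frac{2\epsilon\chi X_z}{\lambda_\perp^2\lambda_z^3},\qquad \dot y_z=-\epsilon\tau\dot u_z,
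$$

and consequently

$$
\dot I=\frac{4\,\zeta_\perp\!\cdot\xi_\perp}{b^2}\Big(\frac{\chi}{\ell^4\lambda_z}-\chi_0\Big)+\frac{4\epsilon\chi X_z}{\lambda_\perp^2\lambda_z^3}\big[u_z-(1-2\chi_0)\epsilon\tau y_z\big]. \tag{29}
$$

Since the flow preserves volume,

$$
\int d^3q\,d^3P\,|f-F(I)|\le\int_0^\infty d\tau\int d^3q\,d^3P\,|F'(I)\,\dot I| .
$$

The singularity at $I=0$ is handled by truncating $F$ and then removing the cutoff. With $U=|q^2-\eta|$, the bound $|F'(I)|\le Ce^{-I/2}/I^2$ gives

$$
\int d^3P\,(1+|P|)\,|F'(P^2+U)|\le CU^{-1/2}e^{-U/2}, \tag{30}
$$

which is integrable in $q$, also with polynomial weights.

In the second term of Eq. (29), $|X_z|\le\lambda_z\sqrt\eta$. This term contributes at most $C\int d\tau\,\epsilon(1+\epsilon\tau)/(b^2\lambda_z^2)\le C\epsilon$. The first term contributes at most $C\int_{1/\epsilon}^\infty d\tau/b^2\le C\epsilon$ from $\tau>1/\epsilon$.

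For $\tau\le1/\epsilon$, let $\chi_1$ be the indicator of $\xi_\perp^2/\ell^2+y_z^2/\lambda_z^2<\eta$. The bracket of the first term splits into three parts, with the following phase-space integrals.

- The part $\chi(\ell^{-4}\lambda_z^{-1}-1)$ gives at most $C\epsilon^2\tau/b^2$, by Eq. (27).
- The part $\chi_1-\chi_0$ is supported in $U\le C\epsilon^2\tau$ and gives at most $C\epsilon\sqrt\tau/b^2$, by Eq. (30).
- The part $\chi-\chi_1$ compares two ellipsoids displaced by $\epsilon\tau u_z$, whose symmetric difference has a volume of at most $C\epsilon\tau|u_z|$. Since $\int d^3P\,P^2|F'(P^2)|$ is finite, it gives at most $C\epsilon\tau/b^2$.

Integrating these over $\tau\le1/\epsilon$ and collecting all terms yields

$$
\boxed{\sup_{t\ge0}\int d^3q\,d^3P\,|f-F(I)|\le C(\eta)\,\epsilon\ln\frac1\epsilon .} \tag{31}
$$

The same bound holds for the integrated absolute error of the image. Moreover, $F(I)$ is the ballistic occupation with the radial angles $\theta_\perp$ set to zero. **The column density $\tilde\rho_{\rm cig}$ of the interacting cigar is therefore Eq. (11) with $D_1=1$**, with $\xi_1$ still scaled by the expanded width $w_1$.

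Two cases are elementary. For $\xi_1^2\ge\eta$, one has $I=E-\eta$, so $\tilde\rho_{\rm cig}=\tilde\rho_{\rm id}$ at all times. For $\omega_zt\to\infty$, integration over $\zeta_\perp$ and then over the plane $(\xi_3,y_z)$ gives $\pi^{-1}\int_0^\infty dw\,g_1(e^{-\xi_z^2-|w+\xi_1^2-\eta|})$. Hence

$$
\pi\tilde\rho_{\rm cig}=\begin{cases}g_2\big(e^{\eta-\xi_1^2-\xi_z^2}\big), & \xi_1^2\ge\eta,\ \text{any }t,\\[2pt] 2g_2\big(e^{-\xi_z^2}\big)-g_2\big(e^{\xi_1^2-\eta-\xi_z^2}\big), & \xi_1^2<\eta,\ \omega_zt\to\infty.\end{cases} \tag{32}
$$

The condensate thus deforms the thermal cloud only in a strip of its own radial width, which extends beyond both of its ends. Gerbier *et al.* found a monotonic but flattened radial profile, and only their axial temperature depended appreciably on the excluded region [6]. Both observations agree qualitatively with Eq. (32), although collisions also mattered in that experiment.

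## 4. Errors in atom number and temperature

Consider first a Bose-enhanced function matched to the decay constant and amplitude of the tail. By Eq. (19), it returns the correct temperature and the atom number $\mathcal Ng_3(1)e^\eta$. For every trap and time of flight, the error is therefore

$$
\frac{\Delta N_{th}}{N_{th}}=\frac{g_3(1)\,e^\eta}{G(\eta)}-1. \tag{33}
$$

For small $\eta$, $G=g_3(1)+g_2(1)\eta+o(\eta)$, and the error is approximately $-0.37\eta$.

For colder clouds, the sign changes. Inserting $\sqrt w\le(w+x)/(2\sqrt x)$ in Eq. (13) gives

$$
z(x)\le\frac{4x-(x-1)e^{-x}}{\sqrt{\pi x}}\le4\sqrt{x/\pi}\qquad(x\ge1).
$$

Thus $G\le4g_{5/2}(1)\sqrt{\eta/\pi}$ for $\eta\ge1$, and

$$
\frac{\Delta N_{th}}{N_{th}}\ge0.397\,\frac{e^\eta}{\sqrt\eta}-1 . \tag{34}
$$

The atom number is overestimated by more than $7\%$ for $\eta\ge1$, and by more than a factor of two for $\eta\ge2$. The far-field ballistic model replaces $e^\eta$ in Eq. (33) by $z(\eta)$. Because $z$ is increasing, it predicts an underestimate at every $\eta$. These statements concern the tail, and they do not directly replace the values obtained in Ref. [9] for a finite fit region.

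For small $\eta$, the ballistic error can be evaluated throughout the wings. Equations (12) and (13) give the leading far-field correction to $\pi^{3/2}\rho_{\rm id}$ as $-2MF(1+F)$, with $F=F(\xi^2)$. The true correction is $-MSF$, so

$$
\frac{\rho-\rho_{\rm id}}{\rho_{\rm bal}-\rho_{\rm id}}\to\tfrac12S(\xi)\big(1-e^{-\xi^2}\big)\qquad(\eta\to0). \tag{35}
$$

For a spherical trap, $S=1/\xi^2$, and this ratio is below $1/2$ everywhere. For a cigar, $S=O(\epsilon^2)$ away from the axis. For a pancake with tight axis $x$, $S\to-1/\xi_x^2$ away from its plane, and the ballistic correction has the wrong sign. In these three cases, the elementary function $\rho_{\rm id}$ is closer to the interacting profile than the ballistic one.

Finally, consider a least-squares Bose-enhanced fit of one amplitude and one temperature, on a fixed bounded region away from the centre. Write $x=\xi_1^2+\xi_2^2$, $g_\gamma=g_\gamma(e^{-x})$ and $H=g_1/g_2$. By Eq. (25), the image is proportional to $g_2(1+\eta H)+O(\eta^2)$. The linearized fit function is $g_2(1+\alpha+xH\,\Delta T/T)$, where $\alpha$ is the amplitude change. The normal equations give

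$$
\frac{\Delta T}{T}=\eta\,\frac{\operatorname{cov}(H,xH)}{\operatorname{var}(xH)}+O(\eta^2), \tag{36}
$$

with averages over the fit region weighted by $g_2^2$. At this order, the trap and the time of flight enter only through the fit region. This makes the phenomenological explanation of Ref. [9] quantitative.

The coefficient in Eq. (36) is always negative, because $H$ decreases and $xH$ increases. The first property follows from the Cauchy-Schwarz inequality $g_1^2<g_0g_2$. For the second, consider

$$
r_\gamma(x)=\frac{g_{\gamma+1}}{xg_\gamma}=\int_1^\infty dw\,\frac{g_\gamma(e^{-wx})}{g_\gamma(e^{-x})}.
$$

For $\gamma=0$, the integrand $(e^x-1)/(e^{wx}-1)$ decreases with $x$, and so does $r_0$. For $\gamma=1$, the integrand has the logarithmic derivative $[1/r_0(x)-1/r_0(wx)]/x<0$. Hence $r_1=1/(xH)$ decreases. Such a fit therefore underestimates the temperature at small $\eta$, the sign reported in Ref. [9] for long expansion times.

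## 5. Bimodal fit functions for partially condensed clouds

The results can be used in the usual two-step procedure, in which the thermal cloud is fitted first and then subtracted to fit the condensate. The thermal parameters are $T$ and $\eta$, and the atom number follows as $N_{th}=\mathcal NG(\eta)$.

For cigar-shaped traps, the excluded region should be the strip $|x_1|\le R_\perp(t)$, where $R_\perp(t)$ is the condensate radius, rather than an ellipse. Outside this strip, the first line of Eq. (32) becomes exact as $\epsilon\to0$, at the computational cost of a Bose-enhanced fit. The thermal background beneath the condensate is Eq. (11) with $D_1=1$.

For other traps, the wings are described by the line-of-sight integral of Eq. (25), or of Eq. (26) in the far field. Table 1 compares the available functions.

| Thermal fit function | Error in the wings for $\eta\to0$ | Tail amplitude relative to the true one |
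|---|---|---|
| Bose-enhanced, normalized to $N_{th}$ [10] | $\propto\eta$ | $G(\eta)e^{-\eta}/g_3(1)$ |
| Ballistic [9], Eq. (11) | $\propto\eta^{5/2}$ | $z(\eta)e^{-\eta}<1$ |
| Interacting, Eq. (26) | $O(\eta^3)$ | $1$ |

*Table 1. Far-field accuracy of the fit functions with respect to the model of Eqs. (6) and (7).*

At $\eta=0$, the derivatives of the column density with respect to $\eta$ and $\ln T$ are proportional to $g_1$ and $2g_2+xg_1$. These are linearly independent on any fit region. The local least-squares solution based on Eq. (25) therefore has systematic errors $O(\eta^3)$ in $\eta$, $\ln T$ and $\ln N_{th}$.

## 6. Conclusion

The repulsion by the condensate after release affects the thermal wings at the same order as the density dip in the trap. Including it restores the fugacity $e^{\mu/k_BT}$ in the tail for every harmonic trap and leaves the explicit correction of Eqs. (25) and (26). In elongated traps, the entire profile is a single integral, which reduces to polylogarithms outside the central strip and in the far field. These expressions replace the grid simulation of Ref. [9] and correct its ballistic approximation.

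The results have been derived within the collisionless semi-ideal model and have not been compared with experimental images. The constants in the error bounds have not been evaluated, so the accuracy at a given finite $\eta$ or $\epsilon$ is not certified numerically. For spherical and pancake-shaped traps, the profile beneath the condensate is not determined here. Collisions, the mean field of the thermal cloud, and phonon-like excitations at $k_BT\lesssim\mu$ require separate corrections, as they do for the ballistic model.
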